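\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[The Cone Conjecture without genericity]{The Generalised Cone Conjecture on surfaces:\\ Beyond the very general case}
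\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Generalised Cone Conjecture holds for every klt Calabi--Yau generalised pair of dimension two, once groups are replaced by finitely generated monoids. If the nef part is nonzero, no assumption on the singularities of the pair is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we describe the nef cone of an arbitrary klt Calabi--Yau generalised pair of dimension two.

Lazi\'c, Stenger and Xie proved in \cite{LSX1,LSX2} that for a \emph{very general} such pair, the group of Cremona isometries acts on the effective nef cone with a rational polyhedral fundamental domain. They also showed in \cite{LSX3} that on a non-generic Sakai surface no group of isometries does so. This leaves the question of what replaces the Cone Conjecture on the special members.

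Our answer is that the symmetries of the very general member survive, but some of them now map the nef cone properly \emph{into} itself. We prove that:
\begin{enumerate}[\normalfont (i)]
\item on \textbf{every} klt Calabi--Yau generalised pair of dimension two, the effective nef cone is tiled by the translates of one rational polyhedral cone under a finitely generated monoid of isometries,
\item if the nef part is nonzero, the nef cone has such a tiling for an \textbf{arbitrary} effective boundary,
\item for log canonical pairs the statement fails in dimension two when the nef part is zero, and it fails in dimension three even for very general pairs.
\end{enumerate}
The positive results are confined to surfaces. We do not settle the Cone Conjecture or the Generalised Cone Conjecture in higher dimensions.

\medskip

\noindent{\sc Background}

\medskip

The Cone Conjecture of Morrison, Kawamata and Totaro \cite{Mor93,Kaw97,Tot10} concerns klt pairs $(X,B)$ with $K_X+B\equiv0$. It predicts that $\Aut(X,B)$ has a rational polyhedral fundamental domain on $\Nef^e(X)\coloneqq\Nef(X)\cap\Eff(X)$. Totaro proved it for surfaces. Recently Xu \cite{Xu26} proved it for rationally connected pairs, assuming the existence of good minimal models.

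As in \cite{LSX1}, a \emph{Calabi--Yau generalised pair} $(X,B+M)$ consists of a $\Q$-factorial projective variety $X$, an $\R$-divisor $B\geq0$ and a nef $\R$-divisor $M$ with $K_X+B+M\equiv0$. It is klt or log canonical if $(X,B)$ is. In this generality the automorphism group is too small, as the blowup of $\pr^2$ at nine very general points shows.

Let $\mathcal C$ be a convex cone in a real vector space $V$, and let $\mathfrak M\subseteq\GL(V)$ be a monoid whose elements map $\mathcal C$ into itself. We call a cone $\Pi\subseteq\mathcal C$ a \emph{fundamental domain} for $\mathfrak M$ if
$$\mathcal C=\bigcup_{g\in\mathfrak M}g(\Pi)\qquad\text{and}\qquad \Int g(\Pi)\cap\Int h(\Pi)=\emptyset\ \text{ for }g\neq h\text{ in }\mathfrak M.$$
When $\mathfrak M$ is a group, this is the usual notion.

\medskip

\noindent{\sc Main results}

\medskip

The \emph{Cremona monoid} $\Cr^+(X)$ of a surface $X$ consists of the lattice isometries which fix $K_X$ and map $\Nef(X)$ into itself; see Definition \ref{dfn:monoid}. Our main result is the following.

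\begin{thmA}\label{thm:A}
Let $(X,B+M)$ be any klt Calabi--Yau generalised pair of dimension $2$. Then there exists a finitely generated submonoid of $\Cr^+(X)$ which has a rational polyhedral fundamental domain on $\Nef^e(X)$.
\end{thmA}

For $M\equiv0$ this is Totaro's theorem. For $M\not\equiv0$ we prove a more precise statement, in which the coefficients of $B$ may be arbitrarily large.

\begin{thmA}\label{thm:B}
Let $(X,B+M)$ be a Calabi--Yau generalised pair of dimension $2$ with $M\not\equiv0$. Then there exist integers $a,b\geq0$ and a submonoid
$$\mathfrak M\simeq\N^a\times\Z^b$$
of $\Cr^+(X)$ which has a rational polyhedral fundamental domain on $\Nef(X)$. If $X$ is rational or the pair is klt, then $\Nef(X)=\Nef^e(X)$.
\end{thmA}

Both the monoid and the domain are explicit. On a Sakai surface, $a$ is the number of internal $(-2)$-curves. Thus each such curve turns one factor $\Z$ into a factor $\N$, and $\mathfrak M$ is a group precisely on the generic Sakai surfaces. This puts the positive result of \cite{LSX2} and the negative result of \cite{LSX3} into one picture.

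Our last result shows that neither $M\not\equiv0$ nor $\dim X=2$ can be dropped from Theorem \ref{thm:B}. It allows arbitrary monoids, and it allows the translates of the cone to overlap.

\begin{thmA}\label{thm:C}
\leavevmode
\begin{enumerate}[\normalfont (a)]
\item There exists a Looijenga pair $(Y,D)$ such that $\Nef^e(Y)\not\subseteq\Cr^+(Y)\cdot\Pi$ for every rational polyhedral cone $\Pi\subseteq\Nef(Y)$.
\item Let $S$ be a smooth rational surface whose nef cone is not rational polyhedral, let $L$ be an ample line bundle on $S$, and set $X\coloneqq\pr(\OO_S\oplus L)$. Let $\mathfrak M$ be the monoid of automorphisms of the lattice $N^1(X)$ which preserve the intersection form and map $\Nef(X)$ into itself. Then $\Nef^e(X)\not\subseteq\mathfrak M\cdot\Pi$ for every rational polyhedral cone $\Pi\subseteq\Nef(X)$.
\end{enumerate}
\end{thmA}

By Remark \ref{rem:threefold}, part (b) applies to some very general log canonical Calabi--Yau generalised pairs with $M\not\equiv0$. It also applies to some very general log Calabi--Yau threefolds with maximal boundary. Hence Li's cone theorem for very general Looijenga pairs \cite{Li25} has no direct analogue in dimension three.

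\medskip

\noindent{\sc Related results}

\medskip

The closest earlier result is in \cite{LSX3}: the nef cone of a non-generic Sakai surface is a chamber of a finite Weyl group inside the nef cone of a generic one. For Sakai surfaces, Theorem \ref{thm:B} tiles this chamber by dominant translations. Our proof does not use that description, the classification in \cite{Sak01}, or root systems. In particular, it also gives a short proof of the generic case treated in \cite{LSX2}; see Remark \ref{rem:sakai}.

The isometries we use are the classical Eichler transvections. They occur as the translations in the affine Weyl groups of \cite{Loo81,Sak01}, and they play the role that Mordell--Weil translations play in \cite{Tot10}. The same formula is used in \cite{LSX3} to produce $(-1)$-classes. Lemma \ref{lem:complete} is a numerical substitute for the structure theorem of \cite{Sak84}.

\medskip

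\noindent{\sc What is in this paper}

\medskip

In Section \ref{sec:curves} we determine the extremal rays of the cone of curves on the minimal resolution. In Section \ref{sec:tiling} we construct the monoid and its fundamental domain, and we deduce Theorems \ref{thm:A} and \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:lc}.

\section{Preliminaries}

Varieties are normal, projective and defined over $\C$. Curves are irreducible, and a curve $C$ on a smooth surface is \emph{negative} if $C^2<0$. We do not distinguish between a divisor and its numerical class, and $\N$ contains $0$.

\subsection{The Cremona monoid}

Let $X$ be a $\Q$-factorial surface with minimal resolution $\pi\colon Y\to X$. Through $\pi^*$ we identify $N^1(X)_\R$ with the orthogonal complement of the $\pi$-exceptional curves in $N^1(Y)_\R$. Then $\pi_*$ is the orthogonal projection, and
$$\Nef(X)=\Nef(Y)\cap N^1(X)_\R.$$
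The classes of Weil divisors on $X$ form the lattice $N^1_W(X)=\pi_*N^1(Y)$.

\begin{dfn}\label{dfn:monoid}
The \emph{Cremona monoid} $\Cr^+(X)$ is the set of all isometries $\sigma$ of $N^1(X)_\R$ such that
$$\sigma\big(N^1_W(X)\big)=N^1_W(X),\qquad\sigma(K_X)=K_X,\qquad\sigma\big(\Nef(X)\big)\subseteq\Nef(X).$$
\end{dfn}

\begin{rem}\label{rem:descend}
An isometry of the lattice $N^1(Y)$ which fixes $K_Y$ and every $\pi$-exceptional curve commutes with $\pi_*$. Its restriction to $N^1(X)_\R$ therefore satisfies the first two conditions of Definition \ref{dfn:monoid}.
\end{rem}

\subsection{Zariski decomposition}

By \cite{Fuj79}, a pseudoeffective $\Q$-divisor on a smooth surface has a \emph{Zariski decomposition} $N+P$ into $\Q$-divisors. Here $P$ is nef and $N$ is effective. The components of $N$ are orthogonal to $P$, and their intersection matrix is negative definite.

\begin{lem}\label{lem:resolution}
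Let $(X,B+M)$ be a Calabi--Yau generalised pair of dimension $2$ with $M\not\equiv0$, and let $\pi\colon Y\to X$ be the minimal resolution. Then ${-}K_Y$ is pseudoeffective, and its Zariski decomposition $N+P$ has $P\not\equiv0$.
\end{lem}

\begin{proof}
Write $K_Y+B_Y=\pi^*(K_X+B)$ with $\pi_*B_Y=B$. As $K_Y$ is $\pi$-nef, the Negativity lemma \cite[Lemma 3.39]{KM98} gives $B_Y\geq0$. Thus ${-}K_Y\equiv B_Y+\pi^*M$ is pseudoeffective.

Suppose that $P\equiv0$. After cancelling the common part of $N$ and $B_Y$, we obtain $N'\equiv B'+\pi^*M$, where $N'\leq N$ and $B'$ are effective without common components. Then $(N')^2=N'\cdot(B'+\pi^*M)\geq0$, so $N'=0$. Intersecting with an ample divisor now gives $M\equiv0$, a contradiction.
\end{proof}

\subsection{Transvections}\label{subsec:transvections}

Let $Y$ be a smooth surface and let $\delta\in N^1(Y)$ be a nonzero class with $\delta^2=0$. By the Hodge index theorem, the intersection form is negative definite on $\delta^\perp/\R\delta$. For $v\in\delta^\perp$ set
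$$T_v(x)\coloneqq x+(x\cdot\delta)\,v-\Big(x\cdot v+\tfrac12v^2(x\cdot\delta)\Big)\delta.$$
Direct calculation shows the following.
\begin{enumerate}[\normalfont (a)]
\item Each $T_v$ is an isometry, and $T_vT_w=T_{v+w}$.
\item $T_v$ fixes every class orthogonal to both $\delta$ and $v$.
\item If $v\in2N^1(Y)$, then $T_v$ is an automorphism of the lattice $N^1(Y)$.
\item For $u\in\delta^\perp$ we have $T_v(x)\cdot u=x\cdot u+(x\cdot\delta)(v\cdot u)$.
\end{enumerate}

\section{Curves on the minimal resolution}\label{sec:curves}

In this section $Y$ is a smooth surface such that ${-}K_Y$ is pseudoeffective, with Zariski decomposition ${-}K_Y=N+P$ and $P\not\equiv0$. We call a curve $C$ \emph{vertical} if $P\cdot C=0$ and \emph{horizontal} otherwise. We denote by $\mathcal V$ the set of vertical negative curves.

\begin{lem}\label{lem:rays}
\leavevmode
\begin{enumerate}[\normalfont (a)]
\item Every horizontal negative curve $E$ is a $(-1)$-curve, and $P\cdot E\leq1$.
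\item The set $\mathcal V$ is finite.
\item Every extremal ray of $\overline{\Eff}(Y)$ is spanned by $P$ or by a curve. If $\rho(Y)\geq3$, it is spanned by $P$ or by a negative curve.
\end{enumerate}
\end{lem}

\begin{proof}
A horizontal curve $E$ is not a component of $N$, hence ${-}K_Y\cdot E\geq P\cdot E>0$. Part (a) follows by adjunction.

For (b), consider the negative definite space $P^\perp$ if $P^2>0$, and $P^\perp/\R P$ if $P^2=0$. The curves in $\mathcal V$ give nonzero vectors in this space, and any two of them form an angle of at least $\pi/2$. There can only be finitely many such vectors.

For (c), let $z$ span an extremal ray. Suppose that $z\cdot C<0$ for some curve $C$. Then $C$ is negative, and $\overline{\Eff}(Y)$ is the sum of $\R_{\geq0}C$ and of the part of $\overline{\Eff}(Y)$ on which $C$ is non-negative. Hence $z$ is a multiple of $C$.

Otherwise $z$ is nef. If $P\cdot z=0$, then $z$ is a multiple of $P$ by the Hodge index theorem. If $P\cdot z>0$, then $K_Y\cdot z<0$. By Mori's cone theorem the ray is then spanned by a curve, and by a $(-1)$-curve when $\rho(Y)\geq3$; see \cite[Theorems 1.24 and 1.28]{KM98}.
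\end{proof}

\begin{cor}\label{cor:polyhedral}
If $P^2>0$ or if $Y$ is not rational, then $\Nef(Y)$ is rational polyhedral.
\end{cor}

\begin{proof}
All extremal rays of $\overline{\Eff}(Y)$ are rational by Lemma \ref{lem:rays}(c), which settles the case $\rho(Y)\leq2$. In general, by the same lemma it suffices to show that there are finitely many horizontal $(-1)$-curves.

If $P^2>0$, then the set of classes $E$ with $E^2=-1$ and $0\leq P\cdot E\leq1$ is compact, and we are done. Since ${-}K_Y$ is pseudoeffective and not numerically trivial, $Y$ is birationally ruled. If it is not rational, then it has a ruling over a curve of positive genus. Every $(-1)$-curve is then a component of one of the finitely many reducible fibres.
\end{proof}

For the rest of this section we assume that $Y$ is rational and $P^2=0$. Let $\delta$ be the primitive integral class on the ray $\R_{\geq0}P$. Then
$$\delta^2=K_Y\cdot\delta=0\qquad\text{and}\qquad\rho(Y)=10-K_Y^2=10-N^2\geq10.$$
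Riemann--Roch gives $\chi(Y,\delta)=\chi(Y,K_Y+\delta)=1$. The classes $K_Y-\delta$ and ${-}\delta$ have negative degree on an ample divisor. By Serre duality we obtain
\begin{equation}\label{eq:effective}
h^0(Y,\delta)\geq1\qquad\text{and}\qquad h^0(Y,K_Y+\delta)\geq1.
\end{equation}

\begin{dfn}
A connected component of the union of the curves in $\mathcal V$ is \emph{complete} if it is the support of an effective divisor whose class is a positive multiple of $\delta$. A curve in $\mathcal V$ is \emph{internal} if its connected component is not complete.
\end{dfn}

The following lemma is the reason why the singularities of the pair play no role in Theorem \ref{thm:B}.

\begin{lem}\label{lem:complete}
The intersection matrix of the internal curves is negative definite, and no component of $N$ is internal.
\end{lem}

\begin{proof}
Let $\Sigma$ be a connected component of the union of the curves in $\mathcal V$. Its intersection matrix is negative semidefinite. Suppose that $Z^2=0$ for a nonzero divisor $Z$ supported on $\Sigma$, and write $Z=Z_+-Z_-$ with $Z_\pm$ effective and without common components. In
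$$0=Z_+^2-2Z_+\cdot Z_-+Z_-^2$$
no term is positive, so we may assume that $Z$ is effective. Then its class is a positive multiple of $\delta$. Hence $Z\cdot C=0$ for every $C\in\mathcal V$, and since $\Sigma$ is connected, the support of $Z$ is $\Sigma$. Thus $\Sigma$ is complete, which proves the first statement.

By \eqref{eq:effective} there exists $G\in|K_Y+\delta|$. The effective $\Q$-divisor $G+N$ has class $\delta-P\in\Q\delta$, so all its components are vertical. A vertical curve which is not negative is numerically proportional to $\delta$, and is therefore disjoint from all curves in $\mathcal V$.

Now let $\Sigma$ be a component which is not complete, and let $Z$ be the part of $G+N$ supported on $\Sigma$. The remaining components of $G+N$ are disjoint from $\Sigma$, so $Z^2=Z\cdot(G+N)=0$. Therefore $Z=0$ by the first statement.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:tiling}

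The following is the main result of this section.

\begin{thm}\label{thm:tiling}
Let $X$ be a $\Q$-factorial rational surface with minimal resolution $\pi\colon Y\to X$. Assume that ${-}K_Y$ is pseudoeffective and that its Zariski decomposition $N+P$ satisfies $P\not\equiv0$ and $P^2=0$. Let $a$ be the number of internal curves on $Y$ which are not contracted by $\pi$, and let $b$ be the codimension in $\delta^\perp$ of the span of $\mathcal V\cup\{\delta\}$.

Then there exists a submonoid $\mathfrak M\simeq\N^a\times\Z^b$ of $\Cr^+(X)$ which has a rational polyhedral fundamental domain on $\Nef(X)$.
\end{thm}

\begin{proof}
We prove the theorem in four steps.

\medskip

\emph{Step 1.} In this step we choose the translations.

Since $\pi$ contracts no $(-1)$-curve, all $\pi$-exceptional curves belong to $\mathcal V$ by Lemma \ref{lem:rays}(a). Let $C_1,\dots,C_a$ be the internal curves not contracted by $\pi$, and set $\mathcal V_0\coloneqq\mathcal V\setminus\{C_1,\dots,C_a\}$. Each curve in $\mathcal V_0$ is $\pi$-exceptional or lies in a complete component. The set $\mathcal V_0$ contains all $\pi$-exceptional curves, and by Lemma \ref{lem:complete} it contains all components of $N$. Set
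$$W\coloneqq\{v\in\delta^\perp\mid v\cdot C=0\text{ for all }C\in\mathcal V_0\}.$$

The intersection matrix of the internal curves is invertible by Lemma \ref{lem:complete}, and these curves are disjoint from the complete components. Hence, in their span we find classes $v_1,\dots,v_a\in W\cap2N^1(Y)$ such that, for some positive integer $m$,
$$v_i\cdot C_i=m\qquad\text{and}\qquad v_i\cdot C_j=0\ \text{ for }j\neq i.$$
Choose $v_{a+1},\dots,v_{a+b}\in2N^1(Y)$ which form a basis modulo $\delta$ of the space of classes orthogonal to $\mathcal V\cup\{\delta\}$. Then $v_1,\dots,v_{a+b}$ is a basis of $W/\R\delta$.

Set $u_j\coloneqq C_j/m$ for $j\leq a$. The intersection form is definite on the span of the $v_i$, so we may choose rational classes $u_{a+1},\dots,u_{a+b}$ in that span such that, for all $i$ and $j$,
$$u_j\cdot v_j=1\qquad\text{and}\qquad u_j\cdot v_i=0\ \text{ if }i\neq j.$$
For $n=(n_1,\dots,n_{a+b})\in\Z^{a+b}$, let $T_n$ be the transvection associated to $\delta$ and $\sum n_iv_i$. By \S\ref{subsec:transvections}, $T_n$ is an isometry of $N^1(Y)$ which fixes $\delta$ and all curves in $\mathcal V_0$. In particular, it fixes $K_Y={-}N-P$ and preserves $N^1(X)_\R$. Moreover,
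\begin{equation}\label{eq:shift}
T_n(x)\cdot\delta=x\cdot\delta\qquad\text{and}\qquad T_n(x)\cdot u_j=x\cdot u_j+n_j(x\cdot\delta).
\end{equation}

\medskip

\emph{Step 2.} Let $x\in\Nef(X)$ and $n\in\Z^{a+b}$. In this step we show that
\begin{equation}\label{eq:criterion}
T_n(x)\in\Nef(X)\quad\Longleftrightarrow\quad T_n(x)\cdot u_j\geq0\ \text{ for }j=1,\dots,a.
\end{equation}

The class $T_n(x)$ is non-negative on $\delta$ and on the curves in $\mathcal V_0$, since $T_n$ fixes them. By Lemma \ref{lem:rays} it remains to show that $T_n(x)\cdot E\geq0$ for every horizontal $(-1)$-curve $E$.

The integral class $E'\coloneqq T_{-n}(E)$ satisfies
$$(E')^2=K_Y\cdot E'=-1\qquad\text{and}\qquad\delta\cdot E'>0.$$
Thus $\chi(Y,E')=1$. As $\delta$ is nef and $\delta\cdot(K_Y-E')<0$, we have $h^2(Y,E')=0$. Therefore $E'$ is effective, and $T_n(x)\cdot E=x\cdot E'\geq0$.

\medskip

\emph{Step 3.} Define
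$$\mathfrak M\coloneqq\big\{T_n|_{N^1(X)_\R}\mid n\in\N^a\times\Z^b\big\}$$
and
$$\Pi\coloneqq\big\{x\in\Nef(X)\mid0\leq x\cdot u_j\leq x\cdot\delta\ \text{ for }j=1,\dots,a+b\big\}.$$
In this step we show that $\Pi$ is a fundamental domain for $\mathfrak M$.

Every $x\in\Nef(X)$ satisfies $x\cdot\delta\geq0$ and $x\cdot u_j\geq0$ for $j\leq a$. Hence \eqref{eq:shift}, \eqref{eq:criterion} and Remark \ref{rem:descend} give $\mathfrak M\subseteq\Cr^+(X)$. An ample class $x$ on $X$ has $x\cdot\delta>0$, so $T_n(x)$ determines $n$ by \eqref{eq:shift}. Thus $\mathfrak M\simeq\N^a\times\Z^b$.

Let $n\in\N^a\times\Z^b$. Applying \eqref{eq:shift} and \eqref{eq:criterion} to both $n$ and ${-}n$, we obtain
$$T_n(\Pi)=\big\{x\in\Nef(X)\mid n_j(x\cdot\delta)\leq x\cdot u_j\leq(n_j+1)(x\cdot\delta)\ \text{ for all }j\big\}.$$
A class $x\in\Nef(X)$ with $x\cdot\delta>0$ lies in $T_n(\Pi)$ for $n_j\coloneqq\lfloor(x\cdot u_j)/(x\cdot\delta)\rfloor$. A nef class with $x\cdot\delta=0$ is a multiple of $\delta$ and lies in $\Pi$. Therefore the cones $T_n(\Pi)$ cover $\Nef(X)$.

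The intersection of two different cones $T_n(\Pi)$ lies in a hyperplane $x\cdot(u_j-k\delta)=0$ for some $j$ and some $k\in\Z$. This hyperplane does not contain $v_j\in N^1(X)_\R$, so the two cones have disjoint interiors.

\medskip

\emph{Step 4.} Finally, we show that $\Pi$ is rational polyhedral.

Let $\Pi_0\subseteq N^1(X)_\R$ be the rational polyhedral cone given by
$$x\cdot\delta\geq0,\qquad x\cdot C\geq0\ \text{ for }C\in\mathcal V,\qquad0\leq x\cdot u_j\leq x\cdot\delta\ \text{ for all }j.$$
By Lemma \ref{lem:rays}, $\Pi$ is cut out of $\Pi_0$ by the inequalities $x\cdot E\geq0$, where $E$ runs over the horizontal $(-1)$-curves. We show that finitely many of these suffice.

Choose a rational class $\delta'$ with $(\delta')^2=0$ and $\delta\cdot\delta'=1$. Let $U$ be the orthogonal complement of $\delta$ and $\delta'$, with the Euclidean norm $|y|^2\coloneqq{-}y^2$. Write each $x\in\Pi_0$ as
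$$x=t\delta'+y+h\delta,\qquad\text{where }t=x\cdot\delta\text{ and }y\in U.$$

A class in $\delta^\perp$ which is orthogonal to $\mathcal V_0$ and to all $u_j$ is a multiple of $\delta$ by Step 1. Hence $\delta$, the $u_j$ and the curves in $\mathcal V_0$ span $\delta^\perp$. On $\Pi_0$, the intersection of $x$ with each of these classes is bounded in absolute value by a constant multiple of $t$. This is clear for $\delta$, for the $u_j$ and for the $\pi$-exceptional curves. For a curve in a complete component it follows from a relation $\sum c_C\,C\equiv\delta$ with all $c_C>0$. Consequently, there exists $R>0$ such that
\begin{equation}\label{eq:bounded}
|y|\leq Rt\qquad\text{on }\Pi_0.
\end{equation}

Write a horizontal $(-1)$-curve as $E=d_E(\delta'+z_E+k_E\delta)$ with $z_E\in U$. The positive integers $d_E=E\cdot\delta$ are bounded by Lemma \ref{lem:rays}(a), and $E^2=-1$ gives $k_E=\frac12\big(|z_E|^2-d_E^{-2}\big)$. Thus any bound on $|z_E|$ confines $E$ to a compact set, and leaves finitely many curves. We have
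$$\frac{x\cdot E}{d_E}=h+tk_E+y\cdot z_E.$$
If there is no such curve, there is nothing to prove. Otherwise fix one, say $E_0$. By \eqref{eq:bounded}, for $x\in\Pi_0$ we get
$$\frac{x\cdot E}{d_E}-\frac{x\cdot E_0}{d_{E_0}}\geq t\Big(\frac{|z_E|^2-1}{2}-k_{E_0}-R\,|z_E-z_{E_0}|\Big).$$
The right hand side is non-negative when $|z_E|$ is large. Hence, for all but finitely many $E$, the inequality $x\cdot E\geq0$ follows on $\Pi_0$ from $x\cdot E_0\geq0$. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\pi\colon Y\to X$ and ${-}K_Y=N+P$ be as in Lemma \ref{lem:resolution}. If $P^2>0$ or $Y$ is not rational, then $\Nef(Y)$ is rational polyhedral by Corollary \ref{cor:polyhedral}, and so is its face $\Nef(X)$. In this case we take $a=b=0$. Otherwise we apply Theorem \ref{thm:tiling}.

If $X$ is rational, then $P\in\Eff(Y)$, either because it is big or by \eqref{eq:effective}. Hence $\overline{\Eff}(Y)=\Eff(Y)$ by Lemma \ref{lem:rays}(c), and so $\Nef(X)=\Nef^e(X)$. For klt pairs with $M\not\equiv0$ this equality is \cite[Theorem 3.1(b)]{LSX1}.
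\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $M\not\equiv0$, we use Theorem \ref{thm:B}. If $M\equiv0$, then $(X,B)$ is a klt Calabi--Yau pair. By \cite[Theorem 4.1]{Tot10}, the image of $\Aut(X,B)$ in $\GL\big(N^1(X)_\R\big)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$. Such a group is finitely generated by \cite[Corollary 4.15]{Loo14}, and it lies in $\Cr^+(X)$.
\end{proof}

\begin{rem}\label{rem:sakai}
Let $X$ be a Sakai surface, that is, a smooth rational surface with $\kappa(X,{-}K_X)=0$ and with a divisor $D\in|{-}K_X|$ which is orthogonal to each of its components. Then $N=0$ and $\delta={-}K_X$. The internal curves are exactly the $(-2)$-curves disjoint from $D$, in agreement with the terminology of \cite{LSX1}.

If there are none, then $\mathfrak M$ is a subgroup of the group $\Cr(X,D)$ of \cite{LSX1}. By Looijenga's theorem, in the form \cite[Theorem 2.20]{LSX1}, the group $\Cr(X,D)$ then has a rational polyhedral fundamental domain. This recovers \cite[Theorem C]{LSX2}. If there is an internal curve, then by \cite[Theorem D]{LSX3} the monoid in Theorem \ref{thm:A} cannot be chosen to be a group.
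\end{rem}

\section{Log canonical pairs}\label{sec:lc}

In this section we prove Theorem \ref{thm:C}.

\begin{proof}[Proof of Theorem \ref{thm:C}(a)]
\emph{Step 1.} In this step we construct the pair.

Take an irreducible nodal plane cubic, and identify its smooth locus with the group $\C^*$ so that the identity is a flex. Choose points $p_1,\dots,p_{10}\in\C^*$ which are very general subject to
$$p_1p_2p_3=1\qquad\text{and}\qquad p_4p_5\cdots p_9=1.$$
These two relations then generate all multiplicative relations among the $p_i$. Let $Y$ be the blowup of $\pr^2$ at the ten points, with line class $H$ and exceptional curves $E_i$. The strict transform $D\in|{-}K_Y|$ of the cubic has $D^2=-1$, and $(Y,D)$ is a Looijenga pair.

The line through $p_1,p_2,p_3$ and the smooth conic through $p_4,\dots,p_9$ give $(-2)$-curves $C_1$ and $C_2$ with $C_1\cdot C_2=2$. Set
$$f\coloneqq C_1+C_2=3H-E_1-\dots-E_9.$$
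By adjunction, a negative curve other than $D$ is a $(-1)$-curve or a $(-2)$-curve disjoint from $D$. In the second case its class restricts trivially to $D$, so it lies in $\Z C_1+\Z C_2$. A class in this lattice which is non-negative on $C_1$ and $C_2$ is a multiple of $f$ and has square zero. Hence $C_1$ and $C_2$ are the only $(-2)$-curves.

\medskip

\emph{Step 2.} In this step we describe the face $\Phi\coloneqq\Nef(Y)\cap D^\perp$.

The space $D^\perp$ has signature $(1,9)$. Let $x\in D^\perp$ lie in the closed positive cone. For a $(-1)$-curve $E$, the effective class $E+D$ has square zero, so $x\cdot E=x\cdot(E+D)\geq0$. Therefore $x$ is nef if and only if $x\cdot C_1\geq0$ and $x\cdot C_2\geq0$.

Let $\mathbb H$ be the hyperbolic space of $D^\perp$. The complement of $\Phi$ in $\mathbb H$ is then the union of the open half-spaces $U_i\coloneqq\{x\cdot C_i<0\}$ for $i=1,2$. Since $C_1+C_2=f$, they are disjoint, and their closures in the compactification of $\mathbb H$ meet only in the ideal point $f$.

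\medskip

\emph{Step 3.} Let $g\in\Cr^+(Y)$, and assume that $g(\Phi)$ contains a class $x$ with $x^2>0$ and $x\cdot C_1=0$. In this step we show that $g(f)=f$.

The isometry $g$ fixes $D={-}K_Y$, so $g(\Phi)\subseteq\Phi$. Equivalently,
$$U_1\cup U_2\subseteq g(U_1)\cup g(U_2).$$
By connectedness, $U_1\subseteq g(U_i)$ for some $i$. The point $x$ lies on the boundary of $U_1$ and not in $g(U_i)$. Two nested half-spaces with a common boundary point in $\mathbb H$ coincide, so $U_1=g(U_i)$. Then $U_2\subseteq g(U_{3-i})$. Thus $f$ lies in the closures of both $g(U_1)$ and $g(U_2)$, and so it is a positive multiple of $g(f)$. Both classes are primitive, hence they are equal.

\medskip

\emph{Step 4.} Assume that $\Nef^e(Y)\subseteq\Cr^+(Y)\cdot\Pi$ for a rational polyhedral cone $\Pi\subseteq\Nef(Y)$.

The cone $\Pi$ contains only finitely many integral classes of square $2$. Indeed, by Gordan's lemma its integral classes are sums $\sum n_iz_i$ with $n_i\in\N$, for finitely many pairwise non-proportional integral nef classes $z_i$. As $z_i\cdot z_j\geq1$ for $i\neq j$, a sum of square $2$ has $n_i\leq1$ for all $i$.

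Set $f'\coloneqq3H-E_1-\dots-E_8-E_{10}$, and for $k\in\N$ set
$$x_k\coloneqq f+k(E_4-E_5)+(1+k^2)f'.$$
Using $f\cdot f'=1$, we compute
$$x_k^2=2,\qquad x_k\cdot D=x_k\cdot C_1=0,\qquad x_k\cdot C_2=x_k\cdot f=1+k^2.$$
By Step 2, $x_k$ is nef and big. Thus $x_k=g_k(y_k)$ for some $g_k\in\Cr^+(Y)$ and $y_k\in\Pi$. The class $y_k$ is integral, has square $2$ and lies in $\Phi$. By Step 3 we have $g_k(f)=f$, hence $y_k\cdot f=1+k^2$. The classes $y_k$ are therefore pairwise distinct, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(b)]
Let $p\colon X\to S$ be the projection. Let $S_0$ and $S_\infty$ be the two disjoint sections, with normal bundles $L^{-1}$ and $L$ respectively. The divisor $S_\infty$ is nef. By restricting to $S_0$ and to a fibre of $p$, we see that $x=p^*\beta+tS_\infty$ is nef if and only if $\beta$ is nef and $t\geq0$. In particular, $\Nef(X)$ is not rational polyhedral.

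In the coordinates $t$ and $y\coloneqq\beta+\frac t2L$, the intersection form is
$$x^3=3t\beta^2+3t^2\beta\cdot L+t^3L^2=t\big(3y^2+\tfrac14L^2t^2\big).$$
Let $g\in\mathfrak M$. Since $\rho(S)\geq3$, the quadratic factor is irreducible, so $g$ preserves each of the two factors up to a scalar. As $g$ is an automorphism of the lattice and maps nef classes to nef classes, it preserves $t$, and then also the quadratic factor. Hence it preserves the hyperplane $t=0$ and its orthogonal line $y=0$. Thus
$$g(y,t)=\big(\gamma(y),t\big)$$
for an isometry $\gamma$ of the lattice $N^1(S)$.

The class $g(S_\infty)=\frac12p^*\big(\gamma(L)-L\big)+S_\infty$ is nef, so $\gamma(L)-L$ is nef. Since $L$ is ample and $\gamma(L)^2=L^2$, this forces $\gamma(L)=L$. The lattice $L^\perp$ is negative definite, so $\mathfrak M$ is finite.

If $\Nef^e(X)\subseteq\mathfrak M\cdot\Pi$, then by taking closures we find that $\Nef(X)$ is a finite union of rational polyhedral cones. Being convex, it is then rational polyhedral, a contradiction.
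\end{proof}

\begin{rem}\label{rem:threefold}
In the proof above we have $K_X+S_0+S_\infty\sim p^*K_S$.

Let $S$ be the blowup of $\pr^2$ at nine very general points, and set $B\coloneqq S_0+S_\infty$ and $M\coloneqq{-}p^*K_S$. Then $(X,B+M)$ is a log canonical Calabi--Yau generalised pair with $M\not\equiv0$.

Alternatively, let $S$ be the blowup at three very general points on each side of a triangle, and let $D$ be the strict transform of the triangle. Then $(X,S_0+S_\infty+p^*D)$ is a log smooth Calabi--Yau pair whose boundary has zero-dimensional strata.

For these two surfaces Theorem \ref{thm:tiling} gives $(a,b)=(0,8)$ and $(a,b)=(0,6)$ respectively. Thus $\Nef(S)$ has an infinite group of integral automorphisms and is not rational polyhedral. The $\pr^1$-bundle structure persists under small deformations by \cite{Kod63}, and the two sections stay disjoint. Hence every small deformation of either pair has the same form, and Theorem \ref{thm:C}(b) applies to the very general one.
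\end{rem}

\end{document}
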